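# A short proof of the $L^2$ estimate for the plasma–vacuum interface with collinear magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trakhinin proved an $L^2$ estimate for the linearized plasma–vacuum interface problem of ideal compressible MHD when the two magnetic fields are collinear on the interface and the Rayleigh–Taylor sign condition holds. We give a one-page proof. We test the weak form of the vacuum equations with the magnetic potential and with its material derivative, and compare the two results by the product rule. We also give a direct proof of his ill-posedness criterion for frozen coefficients, and show that the sign condition alone does not imply the estimate.

## 1. Introduction

**Known results.** Trakhinin [8] proved a priori estimates for the linearized problem in two cases: for variable coefficients with non-collinear magnetic fields, and for frozen coefficients under the Rayleigh–Taylor sign condition. Secchi and Trakhinin [4, 5] proved linear and nonlinear well-posedness in the non-collinear case.

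The main theorem of [7], Theorem 2.1 there, is the variable-coefficient $L^2$ estimate under the sign condition for collinear fields. Theorem 2.2 there characterizes ill-posedness for frozen coefficients.

Later well-posedness theorems treat a vanishing vacuum field [9] and the two-dimensional problem [3]; see [6, §1] for a recent account. They do not contain the estimate of [7]. To my knowledge, the original proof is the only one in the literature.

**What is new.** The difficulty is the energy flux $\int_\Gamma v_N\,\widehat{\mathcal H}\cdot\mathcal H$ between vacuum and plasma. In [7, §3], after two preparatory lemmas, this flux is split into five terms.

- One term is integrated by parts in time and converted to a volume integral, which is computed component by component.
- A second is bounded by a Rellich-type inequality.
- A third is transformed by a Jacobian identity, and then recombined with the last two so that the induction equation can be used.

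The proof in Section 3 does not split the flux. It obtains the whole flux by differentiating one identity. The Rellich inequality, the Jacobian identity, the componentwise computation and the recombination all disappear. Three ingredients are kept from [7, 8]: the standard plasma energy, the scalar potential, and the use of $\operatorname{div}h=0$ for the last remainder. No lemma from those papers is assumed.

Sections 4 and 5 are complements and are not needed for the main theorem. Section 4 proves [7, Theorem 2.2] without the general dispersion relation, the series expansion of its roots, or the appeal to [8]. Section 5 gives a counterexample. It shows that the constant in the estimate must depend on the collinearity factor. It also answers negatively the question raised after Theorem 2.1 of [7], whether the estimate holds when the plasma field vanishes on the interface and the vacuum field does not.

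The tools are classical. Testing with a material derivative is the usual way of differentiating a Dirichlet energy in shape calculus. The commutator identity (9) below is the frozen-in law of MHD. An extension of the plasma velocity into the vacuum is also used by Hao [1].

## 2. The problem and the theorem

We use the setting of [7, §2]. Let
$$\Omega^\pm=\{0<\pm x_1<1\}\times\mathbb T^2,\qquad \Gamma=\{x_1=0\},\qquad \Gamma_\pm=\{x_1=\pm1\},$$
where $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. Time runs over $t\le T$. A prime denotes the tangential part of a vector, as in $v'=(v_2,v_3)$. A dot denotes a time derivative.

**The basic state** consists of smooth functions $(\hat q,\hat v,\widehat H,\widehat S)$ in $\Omega^+$, $\widehat{\mathcal H}$ in $\Omega^-$ and $\hat\varphi$ on $\Gamma$, with $W^{2,\infty}$ norm at most $K$. They are the total pressure, velocity, plasma magnetic field, entropy, vacuum magnetic field and interface position.

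The interface has been flattened by $x_1\mapsto x_1+\Psi$, where $\Psi=\chi(x_1)\hat\varphi$, $\chi=1$ near $0$, $\chi(\pm1)=0$, and $J:=1+\partial_1\Psi\ge\frac12$. Put
$$\eta=\begin{pmatrix}1&-\partial_2\Psi&-\partial_3\Psi\\0&J&0\\0&0&J\end{pmatrix},\qquad A=J^{-1}\eta\eta^{T}.$$
The matrix $A$ is symmetric and uniformly positive definite. For the perturbations $v,H,\mathcal H$ write
$$u=\eta v,\quad h=\eta H,\quad \mathfrak h=\eta\mathcal H,\quad \mathfrak H=A^{-1}\mathfrak h=(J\mathcal H_1,\ \mathcal H'+\mathcal H_1\nabla'\Psi).$$
Thus $u_1,h_1,\mathfrak h_1$ are the normal components $v_N,H_N,\mathcal H_N$ of [7]. Define $\hat u,\hat h,\hat{\mathfrak h}$ in the same way, and put $\hat w=\hat u-(\partial_t\Psi,0,0)$.

The basic state satisfies the hyperbolicity conditions $\hat\rho\ge\rho_0>0$ and $\hat\rho_p\ge\rho_1>0$, where $\rho(p,S)$ is the density and $p=q-\frac12|H|^2$. It satisfies $\operatorname{div}\hat h=\operatorname{div}\hat{\mathfrak h}=0$, carries a given surface current on $\Gamma_-$, and obeys
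$$J\partial_t\widehat H+(\hat w\cdot\nabla)\widehat H-(\hat h\cdot\nabla)\hat v+\widehat H\operatorname{div}\hat u=0\quad\text{in }\overline{\Omega^+},\tag{1}$$
$$\hat w_1=\hat h_1=0\ \text{ on }\Gamma\cup\Gamma_+,\qquad \hat{\mathfrak h}_1=0\ \text{ on }\Gamma.\tag{2}$$
The Rayleigh–Taylor coefficient is $a=[\partial_1\hat q]=(\partial_1\hat q-\widehat{\mathcal H}\cdot\partial_1\widehat{\mathcal H})|_\Gamma$.

**The linearized problem** of [7, §2.4], including its constraints on $h$, is the following. The unknowns $\mathcal U=(q,u,h,S)$, $\mathcal H$ and $\varphi$ vanish for $t<0$, and
$$\mathcal A_0\partial_t\mathcal U+\sum_{j=1}^3\mathcal A_j\partial_j\mathcal U+\mathcal C\,\mathcal U=\mathcal F,\qquad\operatorname{div}h=0\quad\text{in }\Omega^+,\tag{3a}$$
$$\nabla\times\mathfrak H=0,\qquad\operatorname{div}\mathfrak h=0\quad\text{in }\Omega^-,\tag{3b}$$
$$\partial_t\varphi+\hat v'\cdot\nabla'\varphi=u_1+\varphi\,\partial_1\hat u_1,\qquad q=\widehat{\mathcal H}\cdot\mathcal H-a\varphi\quad\text{on }\Gamma,\tag{3c}$$
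$$h_1=\operatorname{div}'(\varphi\widehat H'),\qquad\mathfrak h_1=\operatorname{div}'(\varphi\widehat{\mathcal H}')\quad\text{on }\Gamma,\tag{3d}$$
$$u_1=h_1=0\ \text{ on }\Gamma_+,\qquad\mathcal H'=0\ \text{ on }\Gamma_-.\tag{3e}$$

System (3a) is the linearized MHD system in symmetric form. For the main theorem only its structure matters. The matrices $\mathcal A_j$ are symmetric and Lipschitz, $\mathcal A_0$ is uniformly positive definite, $\mathcal C$ is bounded, and
$$\mathcal A_1\mathcal U\cdot\mathcal U=2qu_1\quad\text{on }\Gamma\cup\Gamma_+.$$
All these bounds are controlled by $K$ and by the fixed data: $\chi$, $\rho_0$, $\rho_1$ and the equation of state.

**Theorem 1** ([7, Theorem 2.1]). *Suppose that on $\Gamma$
$$\widehat{\mathcal H}=\beta\widehat H,\qquad a\ge\epsilon>0,$$
where $\beta(t,x')$ is smooth. Then every sufficiently smooth solution of (3) satisfies*
$$\sup_{t\le T}\Big(\|\mathcal U(t)\|_{L^2(\Omega^+)}+\|\mathcal H(t)\|_{L^2(\Omega^-)}+\|\varphi(t)\|_{L^2(\Gamma)}\Big)\le C\|\mathcal F\|_{L^2((0,T)\times\Omega^+)}.$$
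*In particular, with space-time norms,*
$$\|\mathcal U\|_{L^2}+\|\mathcal H\|_{L^2}+\|\varphi\|_{L^2}\le C\|\mathcal F\|_{L^2}.\tag{4}$$
*The constant depends on $K,T,\epsilon$. It depends on $\beta$ only through a bound on $[0,T]\times\Gamma$ for $\kappa:=(\partial_t+\hat v'\cdot\nabla')\beta$ and $\nabla'\kappa$.*

The functions $\beta$ and $\widehat H$ may vanish. The notation $C(K,T,\epsilon)$ in [7] suppresses the dependence on $\beta$, but the proof there uses the same bound, for the coefficient $\hat\kappa=2\kappa$ at the end of §3.2. Proposition 3(a) shows that dependence on $\beta$ cannot be avoided.

## 3. Proof of Theorem 1

Introduce the tangential vector fields
$$D=\partial_t+\hat v'\cdot\nabla',\qquad Y=\widehat H'\cdot\nabla',\qquad X=\widehat{\mathcal H}'\cdot\nabla'=\beta Y.$$
Their coefficients are traces on $\Gamma$. We extend these coefficients, and $\kappa=D\beta$, independently of $x_1$. Write $f\simeq g$ if at each time
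$$|f-g|\le C\big(\|\mathcal U\|^2+\|\mathcal H\|^2+\|\varphi\|^2+\|\mathcal F\|^2\big),$$
where the norms are spatial $L^2$ norms.

For integrals over $\Gamma$ or $\Omega^-$, periodicity gives the transport formula
$$\frac d{dt}\int f=\int(Df+f\operatorname{div}'\hat v').$$
Hence, if $M$ is symmetric and $M$, $DM$ are bounded,
$$\int Mf\cdot Df=\frac12\frac d{dt}\int Mf\cdot f+O(\|f\|^2).\tag{5}$$

**Step 1: the weak form.** Let $\xi=\int_{-1}^{x_1}\mathfrak H_1\,dx_1$. Since $\mathfrak H$ is curl-free and $\mathfrak H'=0$ on $\Gamma_-$, we have $\nabla\xi=\mathfrak H$, so $\mathfrak h=A\nabla\xi$. By Cauchy–Schwarz,
$$\|\xi\|_{H^1(\Omega^-)}+\|\xi\|_{L^2(\Gamma)}\le C\|\mathcal H\|.\tag{6}$$
The fields $\mathfrak h$ and $h$ are divergence-free, with normal traces (3d). So for test functions $\psi$ vanishing on the walls $\Gamma_\pm$,
$$\int_\Gamma\varphi\,X\psi=-\int_{\Omega^-}A\nabla\xi\cdot\nabla\psi,\qquad\int_\Gamma\varphi\,Y\psi=\int_{\Omega^+}h\cdot\nabla\psi.\tag{7}$$

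**Step 2: the plasma energy.** Multiply (3a) by $\mathcal U$ and integrate over $\Omega^+$:
$$\frac12\frac d{dt}\int_{\Omega^+}\mathcal A_0\mathcal U\cdot\mathcal U\simeq\int_\Gamma qu_1.$$
On $\Gamma$, (2) gives $\widehat{\mathcal H}_1=\widehat{\mathcal H}'\cdot\nabla'\Psi$, so $\widehat{\mathcal H}\cdot\mathcal H=\widehat{\mathcal H}'\cdot\mathfrak H'=X\xi$. By (3c), $q=X\xi-a\varphi$ and $\int_\Gamma a\varphi u_1\simeq\int_\Gamma a\varphi D\varphi$. Applying (5) with $M=a$, we get
$$\dot P\simeq\int_\Gamma u_1X\xi,\qquad P:=\frac12\int_{\Omega^+}\mathcal A_0\mathcal U\cdot\mathcal U+\frac12\int_\Gamma a\varphi^2.\tag{8}$$

**Step 3: the vacuum energy.** Put $\theta=\operatorname{div}\hat u|_\Gamma=\partial_1\hat u_1+\operatorname{div}'\hat v'$. By (2), the tangential part of (1) on $\Gamma$ reads $D\widehat H'-Y\hat v'+\theta\widehat H'=0$. This says that $(D+\theta)Y=YD$. Since $X=\beta Y$,
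$$(D+\theta)X=XD+\kappa Y.\tag{9}$$

Let $W=\frac12\int_{\Omega^-}A\nabla\xi\cdot\nabla\xi$. Both $\xi$ and $D\xi$ vanish on $\Gamma_-$. Using them as test functions in (7) gives
$$\int_\Gamma\varphi\,X\xi=-2W,\qquad\int_\Gamma\varphi\,XD\xi\simeq-\dot W.\tag{10}$$
For the second relation we used $\nabla D\xi=D\nabla\xi+O(|\nabla\xi|)$ and (5) with $M=A$.

Now differentiate the first relation by the transport formula. By (3c), $D\varphi+\varphi\operatorname{div}'\hat v'=u_1+\theta\varphi$. Therefore, by (9),
$$-2\dot W=\int_\Gamma\big(u_1X\xi+\varphi\,(D+\theta)X\xi\big)=\int_\Gamma u_1X\xi+\int_\Gamma\varphi\,XD\xi+\int_\Gamma\kappa\varphi\,Y\xi.$$
Inserting (8) and the second relation in (10), we obtain
$$\dot P+\dot W\simeq-\int_\Gamma\kappa\varphi\,Y\xi.\tag{11}$$

**Step 4: conclusion.** Extend $\xi$ to $\Omega^+$ as an even function of $x_1$. The second identity in (7), with $\psi=\kappa\xi$, and the bound (6) give
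$$\int_\Gamma\kappa\varphi\,Y\xi=\int_{\Omega^+}h\cdot\nabla(\kappa\xi)-\int_\Gamma\varphi\,\xi\,Y\kappa\simeq0.$$
Since $a\ge\epsilon$, the energy $E=P+W$ is comparable to $\|\mathcal U\|^2+\|\mathcal H\|^2+\|\varphi\|^2$. Thus $\dot E\le C(E+\|\mathcal F\|^2)$ and $E(0)=0$. Gronwall's lemma finishes the proof. ∎

**Remark.** Collinearity was used only to identify the vector field $Z:=[D,X]+\theta X$ as $\kappa Y$. The proof works whenever $Z=\kappa Y+\mu X$ for some $\kappa,\mu$ that are bounded and uniformly Lipschitz in $x'$. The extra term $\int_\Gamma\mu\varphi X\xi$ in (11) is handled as in Step 4, by the first identity in (7) with $\psi=\mu\xi$. By Cramer's rule, this includes the uniformly non-collinear case of [7, Remark 3.1]. Liu and Xin [2, §2] single out the corresponding vector field as the obstacle in the incompressible problem.

## 4. Frozen coefficients

The frozen-coefficient problem of [7, §4.1] is
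$$\partial_t(q-\widehat H\cdot H)+\hat\rho\hat c^2\operatorname{div}v=0,\tag{12a}$$
$$\hat\rho\,\partial_tv-YH+\nabla q=0,\tag{12b}$$
$$\partial_tH-Yv+\widehat H\operatorname{div}v=0\tag{12c}$$
in $x_1>0$, with $\Delta\xi=0$ in $x_1<0$, and
$$\partial_t\varphi=v_1+a_0\varphi,\qquad q=X\xi-a\varphi,\qquad\partial_1\xi=X\varphi+a_1\varphi\quad\text{on }x_1=0.\tag{12d}$$
All coefficients are real constants, with $\hat\rho,\hat c>0$ and $\widehat H_1=\widehat{\mathcal H}_1=0$. As before, $Y=\widehat H'\cdot\nabla'$ and $X=\widehat{\mathcal H}'\cdot\nabla'$, but collinearity is not assumed.

A *mode* is a nonzero solution of the form $e^{\tau t+ik\cdot x'}$ times profiles in $x_1$ that decay exponentially together with their derivatives, where $k\in\mathbb R^2\setminus\{0\}$. The problem is *ill-posed* if there are modes with $\operatorname{Re}\tau$ arbitrarily large. The Hadamard sequences of [7] have $k=n\omega'$ with $\omega'$ a fixed unit vector. Our examples have this form, and our upper bound on $\operatorname{Re}\tau$ is uniform in $k$.

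**Theorem 2** ([7, Theorem 2.2]). *Problem (12) is ill-posed if and only if $\widehat H$ and $\widehat{\mathcal H}$ are collinear and $a<0$.*

*Proof.* We omit the factor $e^{\tau t+ik\cdot x'}$.

*Sufficiency.* Take $k=n\omega'$ orthogonal to both fields, so that $X$ and $Y$ annihilate the mode. For $\tau>0$, put $c_*^2=\hat c^2+|\widehat H|^2/\hat\rho$ and $\lambda=(n^2+\tau^2/c_*^2)^{1/2}$. Set
$$\varphi=1,\quad q=|a|e^{-\lambda x_1},\quad v=\frac{(\lambda,-ik)}{\hat\rho\tau}\,q,\quad H=\frac{\widehat H}{\hat\rho c_*^2}\,q,\quad\xi=\frac{a_1}ne^{nx_1}.$$
All the equations hold except the first one in (12d), which becomes
$$\hat\rho\,\tau(\tau-a_0)=|a|\,(n^2+\tau^2/c_*^2)^{1/2}.$$
The left side is the smaller at $\tau=0$ and the larger for large $\tau$, so there is a root $\tau_n>0$. The right side is at least $|a|n$. Hence $\tau_n\ge\sqrt{|a|n/\hat\rho}-|a_0|\to\infty$.

*Necessity.* Consider a mode with $\gamma=\operatorname{Re}\tau>2|a_0|$. The constants below depend only on the coefficients. Put $w_+=\widehat H'\cdot k$, $w_-=\widehat{\mathcal H}'\cdot k$, $p=q-\widehat H\cdot H$, and
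$$I=\int_0^\infty\Big(\frac{|p|^2}{\hat\rho\hat c^2}+\hat\rho|v|^2+|H|^2\Big)dx_1,\qquad V=\frac{w_-^2}{|k|}.$$
Multiply (12a), (12b), (12c) by $\bar p/(\hat\rho\hat c^2)$, $\bar v$, $\bar H$ respectively. Adding, integrating and taking real parts gives $\gamma I=\operatorname{Re}(q\bar v_1)(0)$.

The vacuum potential is $\xi=\varphi\,(a_1+iw_-)e^{|k|x_1}/|k|$. If $\varphi=0$, then $\xi=0$, $v_1(0)=0$ and $I=0$, so the mode is zero. We may therefore take $\varphi=1$. Then $v_1(0)=\tau-a_0$ and $q(0)=-a-V+ia_1w_-/|k|$, so
$$\gamma I+(\gamma-a_0)(V+a)=a_1w_-\operatorname{Im}\tau/|k|.\tag{13}$$

We apply the inequality $|f(0)|^2\le2\|f\|\,\|\partial_1f\|$ to $v_1$ and $H_1$. We have $|v_1(0)|\ge|\tau|/2$, and (12a) gives $\|\partial_1v_1\|\le C(|k|+|\tau|)\sqrt I$. Hence $|\tau|^2\le C(|k|+|\tau|)I$. Equation (12c) gives $\tau H_1=iw_+v_1$ and $\operatorname{div}H=0$, so $|H_1(0)|\ge|w_+|/2$ and $\|\partial_1H_1\|\le|k|\sqrt I$. Consequently
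$$|\tau|\le C\big(\sqrt{|k|I}+I\big),\qquad w_+^2\le C|k|I.\tag{14}$$

By (14), the right side of (13) is at most $C(\sqrt{VI}+I)$. Thus
$$(\gamma-a_0)(I+V+a)\le C_1(I+V).$$
If the problem is ill-posed, there are modes with $\gamma-a_0\ge2C_1$. They satisfy $0<I+V\le-2a$, so $a<0$. By (14), they also satisfy $w_+^2+w_-^2\le C|k|$.

If the fields were not collinear, we would have $w_+^2+w_-^2\ge c|k|^2$ for some $c>0$. Then $|k|$ would be bounded on these modes, and so would $|\tau|$ by (14). This contradicts ill-posedness. ∎

## 5. The sign condition alone is not enough

**Proposition 3.** *Fix $T>0$.*

*(a) There are $K$ and $\epsilon$ for which no single constant in (4) serves all basic states satisfying the hypotheses of Theorem 1. This remains true if both magnetic fields are required to be nowhere zero.*

*(b) There is a smooth basic state with $a\equiv\epsilon>0$, $\widehat H\equiv0$ and $|\widehat{\mathcal H}|\ge1$ for which (4) fails for every $C$.*

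The construction is the Liouville–Green approximation for an oscillator with slowly varying frequency. The energy of such an oscillator is proportional to its frequency, and a small vacuum field can multiply the frequency of a short surface wave by a large factor.

*Proof.* Let $k\in2\pi\mathbb N$ be large. Let $B(t)$ be smooth, real, and constant outside a compact set. Take
$$\hat\varphi=0,\quad\hat v=0,\quad\widehat S=\text{const},\quad\hat q=q_0+\epsilon x_1,$$
$$\widehat H=(0,\delta,0),\qquad\widehat{\mathcal H}=(0,b(t),0),\qquad b=\frac{B}{\sqrt{k\tanh k}},$$
with the corresponding surface current. Fix $q_0,\widehat S,\epsilon$ so that hyperbolicity holds for all small $\delta\ge0$. This is a basic state in the sense of Section 2, with $a=\epsilon$ and $\eta$ the identity.

*The construction for $\delta=0$.* For perturbations with $H=0$ and $S=0$, the linearized MHD system (3a) reads
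$$\mathcal F=\big(m(\partial_tq+\epsilon v_1)+\operatorname{div}v,\ \ \hat\rho\,\partial_tv+\nabla q,\ \ 0,\ \ 0\big).\tag{15}$$
Here $\hat\rho$ and $m=\hat\rho_p/\hat\rho$ are smooth functions of $x_1$. Let $r=\hat\rho(0)$, take a real $\zeta\in C_c^\infty(0,T)$, and put
$$\omega=\sqrt{\frac{\epsilon+B^2}{r}},\quad\sigma=\sqrt k\int_0^t\omega,\quad y=\zeta\,\omega^{-1/2}e^{i\sigma},\quad f=(1-x_1)e^{-kx_1+ikx_2}.$$
Define
$$\varphi=ye^{ikx_2},\qquad\mathcal H=\nabla\Big(ib\varphi\,\frac{\sinh k(1+x_1)}{\cosh k}\Big),\qquad q=-r\omega^2yf,$$
$$v_1=\dot yf,\qquad v_2=\frac ik\big(\partial_1v_1+m(\partial_tq+\epsilon v_1)\big),\qquad v_3=0.$$
On $\Gamma$ we have $\mathcal H_1=\partial_2(b\varphi)$ and $\widehat{\mathcal H}\cdot\mathcal H=-B^2\varphi$. It follows that (3b)–(3e) hold exactly. Define $\mathcal F$ by (15). Its first component vanishes by the choice of $v_2$.

Now let $k\to\infty$ with $B$ and $\zeta$ fixed. Direct differentiation gives
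$$\dot y=i\sqrt k\,\zeta\omega^{1/2}e^{i\sigma}+O(1),\qquad\ddot y+k\omega^2y=2i\sqrt k\,\dot\zeta\omega^{1/2}e^{i\sigma}+O(1).$$
Also $\ddot y=O(k)$, $\partial_1f=-kf+O(e^{-kx_1})$ and $\hat\rho=r+O(x_1)$. Therefore
$$v=\dot yf\,(1,-i,0)+O(k^{-1/2}e^{-kx_1}),$$
$$\hat\rho\,\partial_tv+\nabla q=r(\ddot y+k\omega^2y)f\,(1,-i,0)+O\big((1+kx_1)e^{-kx_1}\big).$$
Both errors tend to zero in $L^2$, and $2k\int_0^1|f|^2dx_1\to1$. Hence
$$\|v\|_{L^2}^2\to\int_0^T\zeta^2\omega\,dt,\qquad\|\mathcal F\|_{L^2}^2\to4r^2\int_0^T\dot\zeta^2\omega\,dt.\tag{16}$$
Passing to real parts halves both squared norms.

Choose $\zeta=1$ on some interval, and add to $B$ a large positive bump supported in that interval. This makes the first limit in (16) arbitrarily large and leaves the second unchanged. Then take $k$ large. In this way $\|v\|_{L^2}/\|\mathcal F\|_{L^2}$ exceeds any prescribed number, while $b$ is as small as we wish in any prescribed $C^j$ norm.

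*Proof of (a).* Carry out the construction with $B>0$ and $\|b\|_{C^2}\le1$, and fix $k$. For small $\delta>0$, keep $q,v,\mathcal H,\varphi$ and put
$$H=\delta\,(\partial_2,-\partial_1,0)(yf).$$
Then $\operatorname{div}H=0$, and (3b)–(3e) still hold. The source term defined by (3a) tends in $L^2$ to the previous one as $\delta\to0$, so the ratio stays large. These basic states have a common bound $K$, have nowhere-vanishing fields, and are collinear with $\beta=b/\delta$.

*Proof of (b).* Choose disjoint open intervals $I_j\subset(0,T)$. Carry out the construction with $\zeta_j,B_j\in C_c^\infty(I_j)$, so that the ratio exceeds $j$ and $\|b_j\|_{C^j}\le2^{-j}$. Take $\widehat H=0$ and the smooth field
$$\widehat{\mathcal H}=\Big(0,\ \sum_jb_j(t),\ 1\Big).$$
The $j$-th solution is supported in $t\in I_j$, is independent of $x_3$, and has $\mathcal H_3=0$. So every one of these solutions solves (3) for this single basic state, and (4) fails. ∎

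As [7] permits, these basic states are not solutions of the full nonlinear system. Proposition 3 does not exclude estimates with a loss of derivatives, nor nonlinear well-posedness under the sign condition.
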